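\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\llg}{\langle\!\langle}
\newcommand{\rrg}{\rangle\!\rangle}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\lc}{\operatorname{lc}}
\newcommand{\trdeg}{\operatorname{tr.deg}}

\title{Integrality of the Power Series Expansion Characterizes\\ Theta Functions and Abelian Functions}
\author{Claude}
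\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper proves converses to the integrality theorems for the sigma function and for Abelian functions. Suppose that the values of an entire function on \(\C^g\) at sums of points of a formal curve have expansions with coefficients in \(\Z\), up to factors involving only one or two of the points. Then it is a theta function, possibly degenerate. Likewise, a meromorphic function on \(\C^g\) whose Hurwitz coefficients are integers satisfying Kummer's congruences, with arbitrary multipliers, is an Abelian function. No periodicity, differential equation or addition formula is assumed. We also determine exactly which sets of primes suffice for the second result.
\end{abstract}

\noindent{\large\bf Introduction}
\medskip

{\bf 1}. The sigma function of an algebraic curve is built from periods, yet its expansion at the origin is integral. Nakayashiki \cite{Na} wrote it as a series of Schur functions times the exponential of a quadratic expression. \^Onishi \cite{On} found a local parameter on the \((e,q)\)-curve for which this series has integral coefficients. He deduced that \(\sigma(u)^2\) is Hurwitz integral, and that \(\sigma(u)\) is so away from the prime \(2\). Ayano \cite{Ay} extended this to telescopic curves. For genus one and two see also \cite{MT,AB}.

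For elliptic functions there is an older property of the same kind. In a suitable normalization the coefficients of \(f(u)=\sum a_nu^n/n!\) are integers and satisfy \emph{Kummer's congruences}
\[
\sum_{j=0}^k\binom kj(-A_p)^{k-j}a_{n+j(p-1)}\equiv0\pmod{p^k}\qquad(n\geq k\geq1),\tag{K}
\]
where the multiplier \(A_p\) is the Hasse invariant; see \cite{Ca,Ka,Sn}.

{\bf 2}. These results lead from geometry to arithmetic. We ask whether one can go back: does the arithmetic of the expansion single out the theta functions and the Abelian functions? For formal series it does not, since every formal group over \(\Z\) gives series with the same properties. We show that continuation to \(\C^g\) is the only further condition needed (Theorems \ref{thmA} and \ref{thmB}).

For instance, let \(f\) be non-constant and meromorphic on \(\C\), with integers \(a_n\) satisfying (K) for some integers \(A_p\) about which nothing is assumed. Then \(f\) is rational, trigonometric or elliptic. In the last case the \(A_p\) are, modulo \(p\) and for large \(p\), the traces of Frobenius of an elliptic curve over \(\Q\).

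One may omit a set of primes on which \(\sum(\log p)/p\) converges, and no other set. For functions of order \(\rho\), a set of primes of density greater than \(1-1/\rho\) still produces an algebraic group, and this bound is sharp (Theorems \ref{thmC} and \ref{thmD}).

{\bf 3}. The classical characterizations of these functions assume a functional equation. For Weierstrass and Painlev\'e it is an algebraic addition theorem (see \cite{Abe}), and for Barsotti \cite{Ba} it is a formal theorem of the cube. Here such an equation has to be derived from arithmetic.

Our tool is a variant of the algebraicity criteria of D.V.\ and G.V.\ Chudnovsky \cite{CC}, Andr\'e \cite{An} and Bost \cite{Bo}; see \cite{Ga,He} for functions of finite order. We prove the variant in full, because we need it for congruences that come from no given group, and for substitutions that may diverge.

The main point is to apply it to the \(lm\) functions \(f(u^{(i)}+v^{(j)})\), \(i\leq l\), \(j\leq m\), all at once. Their transcendence degree turns out to be \(O(l+m)\), and this linear growth forces the existence of an algebraic group. The passage from an addition theorem to the group uses ideas of Weierstrass and Barsotti and a theorem of Weil.

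{\bf 4}. Section \ref{s1} contains the statements. Section \ref{s2} gives the direct results. It covers theta divisors that are singular at the origin, a case which \cite{On} reaches only for \((e,q)\)-curves, through the tau function. Sections \ref{s3} and \ref{s4} bound the transcendence degree, and Section \ref{s5} constructs the group. Section \ref{s6} proves sharpness, and Section \ref{s7} finishes the proofs.

\tableofcontents

\section{Statement of the main theorems}\label{s1}

We fix a number field \(K\subset\C\) with ring of integers \(\OO\). Let \(u=(u_1,\dots,u_g)\) and \(\partial_i=\partial/\partial u_i\). For a field \(k\), we write \(k((u))\) for the field of fractions of \(k[[u]]\).

An element of \(\C((u))\) is \emph{convergent} if it is a quotient of convergent series. It is \emph{meromorphic} if it is a quotient of entire functions, and \emph{of order at most \(\rho\)} if these can be taken of order at most \(\rho\). The \emph{conjugates} of an element of \(K((u))\) are its images under the embeddings \(K\to\C\).

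\begin{definition}
Let \(k\) be \(K\) or \(\C\). An \emph{Abelian function over \(k\)} is an element of \(k((u))\) of the form \(r(\exp_G\lambda u)\). Here \(G\) is a connected commutative algebraic group over \(k\), the linear map \(\lambda:k^g\to\Lie G\) is surjective, and \(r\in k(G)\). An entire function \(\sigma\neq0\) is a \emph{theta function over \(k\)} if
\[
c_\sigma(u,v,w)=\frac{\sigma(u+v+w)\,\sigma(u)\,\sigma(v)\,\sigma(w)}{\sigma(u+v)\,\sigma(v+w)\,\sigma(w+u)}
\]
is an Abelian function over \(k\) in \(3g\) variables.
\end{definition}

Degenerate functions are thus included, as they must be if singular curves are allowed. The second definition follows Barsotti \cite{Ba}, and the classical quasi-periodic theta functions satisfy it. Abelian functions are meromorphic of order at most \(2\) \cite{Se}.

\begin{theorem}\label{thmA}
Let \(\sigma\neq0\) be an entire function on \(\C^g\). Suppose that there are a vector \(U(t)\in t\,\C[[t]]^g\) with linearly independent components, and non-zero series \(e(t)\in\C[[t]]\) and \(E(s,t)\in\C[[s,t]]\), such that
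\begin{equation}\label{tau}
\tau_n=\sigma\big(U(t_1)+\dots+U(t_n)\big)\prod_ie(t_i)\prod_{i<j}E(t_i,t_j)
\end{equation}
belongs to \(\OO[[t_1,\dots,t_n]]\) for \(n=2g,4g,6g\). If \(K\neq\Q\), suppose also that the images of these \(\tau_n\) under the other embeddings of \(K\) converge. Then the following hold.
\begin{enumerate}
\item[\rm(1)] \(\sigma\) is a theta function over \(\C\), and over \(K\) if \(\sigma\in K[[u]]\).
\item[\rm(2)] There are a connected commutative algebraic group \(G\) and a surjection \(\lambda:\C^g\to\Lie G\) such that the third derivatives of \(\log\sigma\) come from rational functions on \(G\), and the divisor of \(\sigma\) comes from an algebraic divisor on \(G\).
\item[\rm(3)] If \(G\) is an Abelian variety, then \(\sigma(u)=\theta(\lambda u)\exp q(u)\), where \(\theta\) is a classical theta function and \(q\) is a polynomial of degree at most \(2\).
\end{enumerate}
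\end{theorem}

Conversely, every classical theta function whose Abelian variety and divisor are defined over \(K\) satisfies the hypothesis, up to a constant factor (Proposition \ref{direct}).

\begin{example}
Let \(\sigma\) be the sigma function of an \((e,q)\)-curve with coefficients \(\mu_j\in\Z\). Let \(t\) be the arithmetic local parameter of \cite{On}, and \(U(t)\) the vector of integrals of the first kind. Substitute \((t_1^j+\dots+t_n^j)/j\) for the \(j\)-th variable in Nakayashiki's formula. The exponential factor becomes the two products in (\ref{tau}), and \(\tau_n\) becomes a series of Schur polynomials with coefficients in \(\Z\). So the hypothesis of Theorem \ref{thmA} is the integrality on which \cite{On} rests.

For the \((3,4)\)-curve with all \(\mu_j=0\), indexing the variables by the gaps, we have
\[
\sigma=u_5-u_1u_2^2+\tfrac1{20}u_1^5,\qquad U(t)=(t^5/5,\ t^2/2,\ t),\qquad e=E=1,
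\]
and \(\tau_n\) is the Schur polynomial of the partition \((3,1,1)\).
\end{example}

For a subring \(R\subset\C\), let \(R\llg u\rrg\) be the ring of \emph{Hurwitz integral} series \(\sum a_\alpha u^\alpha/\alpha!\) with \(a_\alpha\in R\).

\begin{definition}
Let \(\PP\) be a set of rational primes. A \emph{system of multipliers} on \(\PP\) is any family of \(g\times g\) matrices \((h_{ij}(p))\) over \(\OO\), indexed by \(p\in\PP\). Put
\[
P_{p,i}=\partial_i^{\,p}-\sum_jh_{ij}(p)\,\partial_j,\qquad P_p^\kappa=\prod_iP_{p,i}^{\kappa_i}.
\]
We call \(f\in\OO\llg u\rrg\) a \emph{Kummer series} for this system if
\[
P_p^\kappa f\in p^{|\kappa|}\,\OO\llg u\rrg\qquad\text{for all }p\in\PP\text{ and }\kappa\in\Z_{\geq0}^g.
\]
An element of \(K((u))\) is \emph{of Kummer type on \(\PP\)} if it is a quotient of two Kummer series for one system on \(\PP\). We measure the omitted primes by
\[
S(x)=\sum_{p\leq x,\ p\notin\PP}\frac{\log p}p .
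\]
\end{definition}

For \(g=1\) the condition is (K). Quotients are allowed in order to include functions with poles at the origin, such as the \(\wp\)-functions of a curve.

\begin{theorem}\label{thmB}
Let \(f\in K((u))\) be meromorphic, with convergent conjugates. The following are equivalent.
\begin{enumerate}
\item[\rm(1)] \(f\) is an Abelian function over \(K\).
\item[\rm(2)] For some integer \(N\geq1\), the function \(f(Nu)\) is of Kummer type on the set of all primes.
\item[\rm(3)] For some integer \(N\geq1\), the function \(f(Nu)\) is of Kummer type on a set \(\PP\) for which \(S(x)\) is bounded.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor}
Let \(f\in\Z\llg u\rrg\) be a non-constant meromorphic function of one variable that satisfies {\rm(K)} for almost all \(p\). Then one of the following holds, with congruences modulo \(p\) for almost all \(p\).
\begin{enumerate}
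\item[\rm(1)] \(f\) is rational, and \(A_p\equiv0\).
\item[\rm(2)] \(f\) is a rational function of \(\exp(\sqrt d\,u)\) for some \(d\in\Q^\times\), and \(A_p\equiv(\frac dp)\).
\item[\rm(3)] \(f\) is an elliptic function attached to an elliptic curve \(C\) over \(\Q\), and \(A_p\equiv p+1-\#C(\mathbb F_p)\).
\end{enumerate}
\end{corollary}

\begin{theorem}\label{thmC}
Let \(f\in K((u))\) be of Kummer type on \(\PP\), with all conjugates meromorphic of order at most \(\rho<\infty\). Put \(\varepsilon=\limsup S(x)/\log x\), and suppose that \(\rho\varepsilon<1\). Then there are a connected commutative algebraic group \(G\) over \(K\) with
\[
\dim G\leq\frac g{1-\rho\varepsilon}
\]
and a linear map \(\lambda:K^g\to\Lie G\), such that \(r\mapsto r(\exp_G\lambda u)\) embeds \(K(G)\) in \(K((u))\) and \(f\) is algebraic over \(K(G)\). If \(\rho\varepsilon<1/(g+1)\), then \(f\) is an Abelian function over \(K\).
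\end{theorem}

If \(\PP\) has density \(\delta\), then \(\varepsilon=1-\delta\).

\begin{example}
The function \(\exp u+\cos u\) satisfies (K) with \(A_p=1\) for \(p\equiv1\bmod4\). Here \(\rho=1\), \(\varepsilon=\frac12\), and \(G\) is a torus of dimension \(2\). So the bound for \(\dim G\) is attained, and \(\lambda\) need not be surjective.
\end{example}

The conditions on \(\PP\) cannot be weakened, already for \(g=1\) and \(K=\Q\).

\begin{theorem}\label{thmD}
Let \(\PP\) be a set of primes for which \(S(x)\) is unbounded, and let \(A_p\) \((p\in\PP)\) be any integers. There are uncountably many entire functions in \(\Z\llg u\rrg\) that satisfy {\rm(K)} for all \(p\in\PP\) and are not algebraic over any field \(\Q(G)\) embedded as in Theorem {\rm\ref{thmC}}. If \(S(x)/\log x\to\varepsilon>0\), they can be taken of order at most \(1/\varepsilon\).
\end{theorem}

\section{Integrality for Abelian functions and theta functions}\label{s2}

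\begin{lemma}\label{ring}
The Kummer series for a given system form an \(\OO\)-algebra.
\end{lemma}

\begin{proof}
Leibniz's rule gives
\[
P_{p,i}(ab)=(P_{p,i}a)\,b+a\,(P_{p,i}b)+\sum_{0<j<p}\binom pj\,\partial_i^ja\;\partial_i^{p-j}b .
\]
By induction, \(P_p^\kappa(ab)\) is an integral combination of terms
\(p^s(\partial^\alpha P_p^{\kappa'}a)(\partial^\beta P_p^{\kappa''}b)\) with \(s+|\kappa'|+|\kappa''|=|\kappa|\).
\end{proof}

The next lemma is the standard source of Kummer's congruences; compare \cite{Ka}.

\begin{lemma}\label{formal}
Let \(x(u)=u+\cdots\) be the exponential of a commutative formal group law of dimension \(g\) over \(R\subset\C\). Then \(R[[x]]\) is stable under the \(\partial_i\) and is contained in \(R\llg u\rrg\). If \(R=\OO\), it consists of Kummer series for one system on the set of all primes.
\end{lemma}

\begin{proof}
The \(\partial_i\) form a basis of the invariant derivations of \(R[[x]]\), and Taylor's formula gives the inclusion. Modulo \(p\), the operator \(\partial_i^p\) is again an invariant derivation, so it equals \(\sum_jh_{ij}(p)\partial_j\) for suitable \(h_{ij}(p)\in\OO\). Then \(P_{p,i}\) maps \(\OO[[x]]\) into \(p\,\OO[[x]]\), and we iterate.
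\end{proof}

\begin{proof}[Proof of \((1)\Rightarrow(2)\) in Theorem \ref{thmB}]
Multiplying \(G\) by a vector group, we may assume that \(\lambda\) is bijective. Take local parameters \(x=u+\cdots\) at the origin of \(G\), and write \(r=a(x)/b(x)\) with \(a\) and \(b\) regular there. The series \(a\), \(b\) and the group law \(\mathcal F(x,y)\) are algebraic over \(K\).

By Eisenstein's theorem, \(Na(Nx)\), \(Nb(Nx)\) and \(N^{-1}\mathcal F(Nx,Ny)\) have coefficients in \(\OO\) for a suitable \(N\). The last of these is a group law with exponential \(N^{-1}x(Nu)\), and Lemma \ref{formal} applies.
\end{proof}

Now let \(\theta\) be a classical theta function with divisor \(\Theta\) on an Abelian variety \(A\). Let \(x=u+\cdots\) be formal coordinates at the origin, and \(\vartheta\) a local equation of \(\Theta\). After scaling \(\theta\) we have \(\theta=\vartheta\exp\varphi\) with \(\varphi\in\C[[u]]\) and \(\varphi(0)=0\). Consider the condition
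\begin{equation}\label{model}
\text{the group law, \(\vartheta\) and \(c_\theta/c_\vartheta\) have coefficients in \(R\) in the coordinates \(x\).}
\end{equation}
The series \(c_\theta/c_\vartheta\) has constant term \(1\). The condition can be met in two cases.
\begin{enumerate}
\item[(a)] \(A\) is an Abelian scheme over \(R\), the \(\partial_i\) form an \(R\)-basis of \(\Lie A\), and \(\Theta\) is an effective Cartier divisor whose line bundle is trivial along the zero section. Here (\ref{model}) is the theorem of the cube over \(R\).
\item[(b)] \(A\), \(\Theta\) and the \(\partial_i\) are defined over \(K\), \(R=\OO\), and \(u\) is replaced by \(Nu\). This follows from (a) over \(K\) by Eisenstein's theorem, as above.
\end{enumerate}
The use of the cube in this context goes back to \cite{Ba,Br}.

\begin{proposition}\label{direct}
Assume {\rm(\ref{model})}.
\begin{enumerate}
\item[\rm(1)] There are \(U\), \(e\), \(E\) as in Theorem {\rm\ref{thmA}} for which all the series {\rm(\ref{tau})} formed with \(\theta\) have coefficients in \(R\). In case {\rm(b)} their conjugates converge.
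\item[\rm(2)] If the terms of degree at most \(2\) are removed from \(\varphi\), then \(\theta\in R\llg u\rrg\).
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Put \(\beta(u,v)=\exp(\varphi(u+v)-\varphi(u)-\varphi(v))\). Then
\[
\frac{\beta(u+v,w)}{\beta(u,w)\,\beta(v,w)}=\frac{c_\theta}{c_\vartheta}.
\]
By induction on \(n\), the quotient of \(\exp\varphi(u^{(1)}+\dots+u^{(n)})\) by
\[
\prod_i\exp\varphi(u^{(i)})\prod_{i<j}\beta(u^{(i)},u^{(j)})
\]
is a power series over \(R\) in the \(x(u^{(i)})\). Define \(U\) by \(x(U(t))=(t^g,t^{g+1},\dots,t^{2g-1})\). Its components have distinct orders, so they are independent. Take \(e(t)=\exp(-\varphi(U(t)))\) and \(E(s,t)=\beta(U(s),U(t))^{-1}\). In case (b) the resulting \(\tau_n\) are algebraic series, so their conjugates converge.

(2) Apply \(\partial_{u_i}\partial_{v_j}\partial_{w_k}\) to \(\log(c_\theta/c_\vartheta)\) and put \(v=w=0\). This gives \(\partial_i\partial_j\partial_k\varphi\in R[[x]]\subset R\llg u\rrg\). Hence the part of \(\varphi\) of degree at least \(3\) is Hurwitz integral. So is its exponential, by the chain rule.
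\end{proof}

\begin{remark}
In case (a), let \(\Theta\) be symmetric and normalize \(\theta\) as in (2). Then \(\theta(-u)=\pm\theta(u)\exp\ell(u)\) for a linear form \(\ell\). Comparison with \(\vartheta(-u)/\vartheta(u)\) shows that \(\ell\) has coefficients in \(R\). Therefore the even or odd function \(\sigma=\theta\exp(\ell/2)\) has \(\sigma^2\in R\llg u\rrg\), and \(\sigma\) is Hurwitz integral once the coefficients of \(\ell/2\) are adjoined to \(R\). Thus the behaviour at \(2\) found in \cite{On,Ay} has a counterpart on Abelian schemes, whatever the singularity of \(\Theta\) at the origin.
\end{remark}

\section{The determinant of leading coefficients}\label{s3}

Let \(k\) be a field of characteristic \(0\), and let \(z\) be a finite set of variables. We order exponents first by total degree \(|\alpha|\) and then lexicographically. The \emph{leading term} \(\lc(\phi)z^{\nu(\phi)}\) of a non-zero \(\phi\in k[[z]]\) is its term of least exponent. It is multiplicative, so it extends to \(k((z))\), and \(\nu\) is a valuation.

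Let \(\phi_1,\dots,\phi_M\in k((z))\) be linearly independent. By elimination, their span has a basis \(\psi_1,\dots,\psi_M\) with leading terms \(z^{\alpha_1},\dots,z^{\alpha_M}\), where \(\alpha_1<\dots<\alpha_M\). We call the \(\alpha_j\) the \emph{exponents} of the family. The basis is unique up to a unitriangular change. Hence
\[
\Delta(\phi_1,\dots,\phi_M)=\det(a_{ij})\in k^\times,\qquad\text{where }\phi_i=\sum_ja_{ij}\psi_j,
\]
is well defined. It is unchanged by extension of \(k\), and it depends only on the leading terms of the linear combinations of the \(\phi_i\).

\begin{lemma}\label{det}
{\rm(1)} Multiplying every \(\phi_i\) by \(\chi\in k((z))^\times\) multiplies \(\Delta\) by \(\lc(\chi)^M\) and adds \(\nu(\chi)\) to the exponents.

{\rm(2)} Suppose that all \(\phi_i\in k[[z]]\). Let \(Q_j\) be the sum of \(\partial^{\alpha_j}\) and an operator of order less than \(|\alpha_j|\) with constant coefficients. Then
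\[
\det\big((Q_j\phi_i)(0)\big)=\Delta\prod_j\alpha_j!\,.
\]
\end{lemma}

\begin{proof}
For (1) use the basis \(\chi\psi_j/\lc(\chi)\). For (2) note that \((Q_j\psi_i)(0)\) is \(0\) when \(i>j\), and is \(\alpha_j!\) when \(i=j\).
\end{proof}

The modulus supplied by the congruences in degree \(n\) is
\[
\mathfrak m(n)=\prod_{p\in\PP}p^{\lfloor n/p\rfloor}.
\]
By Legendre's formula,
\[
\log\frac{n!}{\mathfrak m(n)}=\sum_{p\notin\PP}\Big\lfloor\frac np\Big\rfloor\log p+\sum_p\sum_{j\geq2}\Big\lfloor\frac n{p^j}\Big\rfloor\log p .
\]
Since \(\sum_{p\leq n}\log p\leq2n\) and \(\sum_p\frac{\log p}{p(p-1)}<1\), we obtain
\begin{equation}\label{modulus}
n\,(S(n)-2)\ \leq\ \log\frac{n!}{\mathfrak m(n)}\ \leq\ n\,(S(n)+1).
\end{equation}

\section{The bound for the transcendence degree}\label{s4}

Let \(f_1,\dots,f_n\in K((z))\) be algebraically independent over \(K\). A \emph{model} of this family at an embedding \(\iota:K\to\C\) is a family of convergent elements \(\tilde f_i\in\C((z))\) such that \(P(\iota f_1,\dots,\iota f_n)\) and \(P(\tilde f_1,\dots,\tilde f_n)\) have the same leading term for every non-zero complex polynomial \(P\). If the \(\iota f_i\) converge, they are their own model.

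\begin{proposition}\label{bound}
Suppose that a model is given at every embedding, and that the values of \(\nu\) on \(K(f_1,\dots,f_n)^\times\) span a \(\Q\)-vector space of dimension at most \(d\). Write \(f_i=a_i/a_0\).
\begin{enumerate}
\item[\rm(1)] Suppose that one of the models is meromorphic. Suppose also that either all \(a_i\in\OO[[z]]\), or the \(a_i\) are Kummer series for one system with \(S(x)\) bounded. Then \(n\leq d\).
\item[\rm(2)] Suppose that all the models are meromorphic of order at most \(\rho\), and that the \(a_i\) are Kummer series for one system with \(\rho\varepsilon<1\), where \(\varepsilon=\limsup S(x)/\log x\). Then \(n\leq d/(1-\rho\varepsilon)\).
\end{enumerate}
\end{proposition}

\begin{proof}
Let \(D\) be a large integer. The constants \(C_1,C_2,\dots\) below do not depend on \(D\). The \(M=\binom{D+n}n\) monomials of degree \(D\) in \(a_0,\dots,a_n\) are linearly independent. Let \(\Delta\in K^\times\) be their determinant, let \(\alpha_1,\dots,\alpha_M\) be their exponents, and put \(s_j=|\alpha_j|\). The \(\alpha_j\) lie in an affine space of dimension at most \(d\), on which some projection to at most \(d\) coordinates is injective. Hence
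\begin{equation}\label{count}
\#\{j: s_j\leq T\}\leq(T+1)^d .
\end{equation}

\emph{The lower bound.} We claim that
\begin{equation}\label{lower}
\frac1{[K:\Q]}\sum_\iota\log|\iota\Delta|\ \geq\ -\sum_js_j\,(S(s_j)+1).
\end{equation}
If all \(a_i\in\OO[[z]]\), then \(\Delta\) is a non-zero algebraic integer by Lemma \ref{det}(2), and (\ref{lower}) holds with \(S=0\).

In the other case the monomials are Kummer series by Lemma \ref{ring}. For \(p\in\PP\) write \(\alpha_j=p\kappa_j+r_j\), with the entries of \(r_j\) between \(0\) and \(p-1\). Apply Lemma \ref{det}(2) with \(Q_j=\partial^{r_j}P_p^{\kappa_j}\). The \(j\)-th column is divisible by \(p^{|\kappa_j|}\), while the value \(\Delta\prod\alpha_j!\in\OO\) of the determinant does not depend on \(p\). Hence this value is divisible by \(\prod_{j,i}\mathfrak m(\alpha_{j,i})\). Taking norms and using (\ref{modulus}) gives (\ref{lower}).

\emph{The upper bound.} Write the model at \(\iota\) as \(\tilde f_i=b_i/b_0\) with convergent series \(b_i\). We take the \(b_i\) entire when the model is meromorphic, and of order at most \(\rho\) in case (2). By Lemma \ref{det}(1), \(\iota\Delta\) is \((\iota\lc(a_0)/\lc(b_0))^{DM}\) times the determinant of the monomials of degree \(D\) in the \(b_i\). The exponents of these monomials are \(\alpha_j+D(\nu(b_0)-\nu(a_0))\).

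By Lemma \ref{det}(2), the latter determinant is a determinant of Taylor coefficients. We estimate its \(j\)-th column by Cauchy's inequality on a polydisc of radius \(R_j\) inside the domain of convergence, and get
\begin{equation}\label{upper}
\log|\iota\Delta|\ \leq\ \sum_j\big(D\,B_\iota(R_j)-s_j\log R_j+\log M\big),
\end{equation}
where
\[
B_\iota(R)=\log\max_i\sup_{\|z\|_\infty\leq R}|b_i(z)|+C_1(1+|\log R|).
\]

\emph{Proof of {\rm(1)}.} Let \(S_\infty=\sup S(x)\). At each \(\iota\) we use one radius \(R_\iota\), independent of \(j\) and \(D\). One of these radii may be as large as we please, so we can make the mean of the \(\log R_\iota\) at least \(S_\infty+2\). Then (\ref{lower}) and (\ref{upper}) give \(\sum_js_j\leq C_2MD\). At least half of the \(s_j\) are therefore at most \(2C_2D\), and (\ref{count}) gives \(M=O(D^d)\). Thus \(n\leq d\).

\emph{Proof of {\rm(2)}.} Suppose that \(n>d/(1-\rho\varepsilon)\). Choose \(\rho'>\rho\), \(\varepsilon'>\varepsilon\) and \(\eta>1\) such that
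\[
\rho'\varepsilon'<1-1/\eta,\qquad \eta d<n .
\]
We have \(B_\iota(R)\leq C_3R^{\rho'}\) for \(R\geq1\), and \(S(s)\leq\varepsilon'\log^+s+C_3\). Take \(R_j=\max(1,s_j/D)^{1/\rho'}\) at every embedding. Then (\ref{lower}) and (\ref{upper}) give \(\sum_jW(s_j)\leq0\), where
\[
W(s)=\frac s{\rho'}\log^+\frac sD-\varepsilon's\log^+s-C_4(s+D).
\]
If \(s\geq D^\eta\), then \(\log(s/D)\geq(1-1/\eta)\log s\). So for large \(D\) we have \(W(s)\geq C_5D^\eta\log D\) with \(C_5>0\). If \(s<D^\eta\), then \(W(s)\geq-C_6D^\eta\log D\). By (\ref{count}), only \(O(D^{\eta d})=o(M)\) of the \(s_j\) are less than \(D^\eta\). Hence \(\sum_jW(s_j)>0\) for large \(D\), which is a contradiction.
\end{proof}

\section{Construction of the algebraic group}\label{s5}

This section is purely algebraic. Let \(k\) be a field of characteristic \(0\) and put \(\KK=k((u))\). For \(c\in\KK\), let \(k\langle c\rangle\) be the field generated by \(c\) and all its derivatives. Below, \(u^{(i)}\) and \(v^{(j)}\) are independent sets of \(g\) variables.

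\begin{proposition}\label{group}
Let \(f\in\KK\), and suppose that there is a constant \(C\) with
\begin{equation}\label{linear}
\trdeg_k\,k\big(f(u^{(i)}+v^{(j)}):1\leq i\leq l,\ 1\leq j\leq m\big)\leq C\,(l+m)
\end{equation}
for all \(l\) and \(m\). Then there are a connected commutative algebraic group \(G\) over \(k\) with \(\dim G\leq C\) and a linear map \(\lambda:k^g\to\Lie G\), such that \(r\mapsto r(\exp_G\lambda u)\) embeds \(k(G)\) in \(k\langle f\rangle\), and \(k\langle f\rangle\) is algebraic over \(k(G)\).
\end{proposition}

For subfields \(L,L'\) of \(\KK\) containing \(k\), let \(L*L'\subset k((u,v))\) be the field generated by the \(a(u)\), \(a\in L\), and the \(b(v)\), \(b\in L'\). It is the field of fractions of \(L\otimes_kL'\). For \(c\in\KK\), Taylor's formula
\[
c(u+v)=\sum_\alpha\partial^\alpha c(u)\,\frac{v^\alpha}{\alpha!}
\]
holds in \(\KK[[v]]\). We shall also use the equality
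\begin{equation}\label{cap}
L((v))\cap\KK[[v]]=L[[v]].
\end{equation}
To prove it, let \(B\phi=A\) with \(A,B\in L[[v]]\), \(B\neq0\) and \(\phi\in\KK[[v]]\). Apply an \(L\)-linear projection \(\pi:\KK\to L\) to the coefficients. Then \(B\,\pi(\phi)=A\), so \(\phi=\pi(\phi)\).

\begin{lemma}\label{fields}
Suppose that \(c(u+v)\in\KK*L'\). Then \(c(u+v)\in L*L'\) if and only if \(k\langle c\rangle\subset L\).
\end{lemma}

\begin{proof}
The ``only if'' part follows from (\ref{cap}) and Taylor's formula. For the converse, write
\[
c(u+v)\sum_jb_j(u)y_j(v)=\sum_ja_j(u)y_j(v),
\]
where the \(y_j\in L'\) are linearly independent over \(k\), the \(a_j\) and \(b_j\) lie in \(\KK\), and not all \(b_j\) vanish. Clear the denominators of the \(y_j\) and compare coefficients in \(v\). This gives a homogeneous linear system for \((a_j,b_j)\) with coefficients in \(k\langle c\rangle\). It therefore has a solution in \(k\langle c\rangle\) in which not all \(b_j\) vanish.
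\end{proof}

\begin{proof}[Proof of Proposition \ref{group}]
Put \(F=k\langle f\rangle\).

\emph{Step 1: an algebraic addition theorem.} Take \(l=m>2C\). The \(m^2\) functions in (\ref{linear}) are then algebraically dependent. By symmetry, \(f(u^{(1)}+v^{(1)})\) is algebraic over the field generated by the others. Write \(u=u^{(1)}\) and \(v=v^{(1)}\), and let \(w\) denote all the remaining variables. We have a relation
\[
\sum_rA_r\,f(u+v)^r=0,
\]
where the \(A_r\) are polynomials in the other functions and are not all zero. Each of the other functions lies in \((F*F)[[w]]\) by Taylor's formula, or else in \(k((w))\). After multiplying by a non-zero element of \(k[[w]]\), we may assume that all \(A_r\in(F*F)[[w]]\). Take the coefficient of a monomial in \(w\) that occurs in some \(A_r\). This shows that \(f(u+v)\) is algebraic over \(F*F\).

\emph{Step 2: a rational addition theorem.} The derivations \(\partial_{u_i}-\partial_{v_i}\) preserve \(F*F\) and kill \(f(u+v)\). Hence they kill the coefficients of its monic minimal polynomial over \(F*F\). Using \(u+v\) and \(v\) as coordinates, we see that these coefficients have the form \(c_r(u+v)\) with \(c_r\in\KK\).

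Let \(c\) be one of the \(c_r\). Then \(c(u+v)\in L_0*F\) for some finitely generated subfield \(L_0\subset F\). By Lemma \ref{fields}, the field \(k\langle c\rangle\) is contained in \(L_0\), so it is finitely generated, and \(c(u+v)\in k\langle c\rangle*F\). Exchanging \(u\) and \(v\) and using the lemma again, we get \(c(u+v)\in k\langle c\rangle*k\langle c\rangle\).

Let \(L\subset F\) be the compositum of the fields \(k\langle c_r\rangle\). It is finitely generated and stable under the \(\partial_i\), and
\begin{equation}\label{add}
a(u+v)\in L*L\qquad\text{for all }a\in L .
\end{equation}
The function \(f\) is a root of the monic polynomial with coefficients \(c_r\). Hence \(F\) is algebraic over \(L\).

\emph{Step 3: the group.} The field \(k\) is algebraically closed in \(\KK\), so \(L\) is the function field of a geometrically integral variety \(X\) over \(k\). By (\ref{add}) we obtain a commutative and associative rational map \(X\times X\dashrightarrow X\), which we write as addition.

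The map \((x,y)\mapsto(x+y,y)\) is birational. Indeed, by (\ref{add}) both substitutions \(u\mapsto u\pm v\) preserve \(L*\KK\), so they are inverse automorphisms of this field. Thus the induced map of the generic fibre of the second projection becomes birational after extending its base field from \(L\) to \(\KK\). It was therefore birational already.

Weil's theorem says that an associative rational law with birational left and right shears is birationally equivalent, over the same field, to the law of a connected algebraic group (\cite{We}; \cite[\S5.1]{BLR}). So \(L=k(G)\), with \(G\) commutative.

The inclusion \(L\subset\KK\) is a point \(\gamma(u)\in G(\KK)\) with \(\gamma(u+v)=\gamma(u)+\gamma(v)\). By Taylor's formula, \(\gamma(v)=\gamma(u+v)-\gamma(u)\) lies in \(G(\KK[[v]])\) and reduces to the origin at \(v=0\). By (\ref{cap}) for the subfield \(k\), it lies in \(G(k[[v]])\). So \(\gamma\) is a homomorphism from the additive formal group to the formal group of \(G\). Hence \(\gamma(u)=\exp_G\lambda u\) for a linear map \(\lambda\).

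\emph{Step 4: the dimension.} Let \(n=\dim G\), and let \(\xi_1,\dots,\xi_n\) be a basis of the invariant derivations of \(L\). They extend uniquely to \(F\) and commute there with the \(\partial_i\). A \(k\)-linear combination of them that kills \(f\) kills all of \(F\), so it is zero. Thus \(\xi_1f,\dots,\xi_nf\) are linearly independent over \(k\), and consequently
\[
\det\big((\xi_af)(u+v^{(j)})\big)_{1\leq a,j\leq n}\neq0 .
\]
Take \(m=n\) in (\ref{linear}). The functions there are algebraic over \(k(G^{l+n})\). The derivation \(\xi_a\), acting on the factor that belongs to \(u^{(i)}\), sends \(f(u^{(i)}+v^{(j)})\) to \((\xi_af)(u^{(i)}+v^{(j)})\) and kills the functions with a different index \(i\). The Jacobian matrix is thus block diagonal and invertible, and the \(ln\) functions are algebraically independent. So \(ln\leq C(l+n)\) for all \(l\), which gives \(n\leq C\).
\end{proof}

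\section{Entire functions satisfying Kummer's congruences}\label{s6}

We prove Theorem \ref{thmD} by the method that Hall \cite{Ha} used for pseudo-polynomials. For \(p\in\PP\) and \(n=kp+r\) with \(0\leq r<p\), put
\[
Q_{p,n}(X)=X^r(X^p-A_pX)^k .
\]
This polynomial is monic of degree \(n\). We choose the coefficients of \(f=\sum a_nu^n/n!\) successively so that
\begin{equation}\label{crt}
(Q_{p,n}(\partial)f)(0)\equiv0\pmod{p^{\lfloor n/p\rfloor}}\qquad(p\in\PP).
\end{equation}
Once \(a_0,\dots,a_{n-1}\) are given, this prescribes one class of \(a_n\) modulo \(\mathfrak m(n)\). So there are two choices with \(1\leq a_n\leq2\mathfrak m(n)\), and we obtain uncountably many series. Each polynomial \(X^j(X^p-A_pX)^k\) is an integral combination of the \(Q_{p,n}\) with \(n\geq kp\). Hence all these series satisfy (K).

By (\ref{modulus}),
\[
\frac{a_n}{n!}\leq2\exp\big(-n(S(n)-2)\big).
\]
Thus \(f\) is entire if \(S\) is unbounded, and it has order at most \(1/\varepsilon\) if \(S(n)\sim\varepsilon\log n\). There are only countably many pairs \((G,\lambda)\) over \(\Q\), and only countably many series are algebraic over each \(\Q(G)\). This proves Theorem \ref{thmD}.\qed

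\begin{remark}
The congruences modulo higher powers of \(p\) are essential in Theorem \ref{thmB}. Suppose that we impose (K) at all primes, but only for \(k=1\). The same construction then works with the modulus \(\prod_{p\leq n}p\), and gives uncountably many entire functions of exponential type.
\end{remark}

\section{The last step of the proof}\label{s7}

Let \(k\) be \(K\) or \(\C\). For \(f\in k((u))\), let \(g'\) be the codimension of the space of constant vector fields that kill \(f\). Then \(f\in k((y_1,\dots,y_{g'}))\) for suitable linear forms \(y_i\) in \(u\).

\begin{lemma}\label{last}
If \(f\) is meromorphic and satisfies {\rm(\ref{linear})} with \(C<g'+1\), then \(f\) is an Abelian function over \(k\).
\end{lemma}

\begin{proof}
Take \(G\) and \(\lambda\) from Proposition \ref{group}, so that \(\dim G\leq g'\). A vector in the kernel of \(\lambda\) kills \(k(G)\), and hence kills \(f\). So \(\lambda\) has rank at least \(g'\), and it is surjective. Multiplying \(G\) by a vector group, we may assume that \(\lambda\) is bijective. Then \(G(\C)=\C^g/\Lambda\) for a discrete subgroup \(\Lambda\).

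The meromorphic function \(f\) is a root of a polynomial with \(\Lambda\)-periodic coefficients. It therefore has finitely many translates under \(\Lambda\), and it is periodic under \(N\Lambda\) for some \(N\geq1\). Now \(f(Nu)\) is a meromorphic function on \(G(\C)\) that is algebraic over \(\C(G)\). Such a function is rational. Indeed, its minimal polynomial defines a connected finite covering of a Zariski open set, and this covering has a holomorphic section, so it has degree one.

Thus \(f=r(\exp_G(N^{-1}\lambda u))\) with \(r\in\C(G)\). Finally \(r\in k(G)\), because \(k((u))\) and \(\C\) are linearly disjoint over \(k\).
\end{proof}

To supply the number \(d\) in Proposition \ref{bound}, we use Abhyankar's inequality \cite{Ab}: a valuation centred at the maximal ideal of a Noetherian local domain has rational rank at most the dimension of that domain. The functions in (\ref{linear}) are quotients of power series in \((l+m)g'\) linear forms. So in each application below we may take
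\begin{equation}\label{d}
d=(l+m)\,g'.
\end{equation}

\begin{proof}[Proof of Theorems \ref{thmB} and \ref{thmC}]
In Theorem \ref{thmB} it remains to prove \((3)\Rightarrow(1)\), and we may assume that \(N=1\).

If \(a\) is a Kummer series, then so is each \(a(u^{(i)}+v^{(j)})\), for the block diagonal system made of \(l+m\) copies of the given one. By Lemma \ref{ring}, the functions \(f(u^{(i)}+v^{(j)})\) are quotients of Kummer series with a common denominator. We apply Proposition \ref{bound} to a maximal algebraically independent subfamily, with the conjugates as models and with \(d\) as in (\ref{d}).

For Theorem \ref{thmB} we obtain (\ref{linear}) with \(C=g'\), and Lemma \ref{last} finishes the proof. For Theorem \ref{thmC} we obtain (\ref{linear}) with \(C=g'/(1-\rho\varepsilon)\), and Proposition \ref{group} gives the first assertion. If \(\rho\varepsilon<1/(g+1)\), then \(C<g'+1\), and Lemma \ref{last} gives the second.
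\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Theorem \ref{thmB}, \(f\) is a rational function, regular at the origin, on a group \(G\) of dimension one over \(\Q\). This group is additive, a torus, or an elliptic curve.

For large \(p\) we have \(\partial^p=H_p\partial\) on the reduction of \(G\), where \(H_p\) is the residue listed in the corollary. Also \(f\) is \(p\)-integral in a local parameter, so \(f^{(p)}\equiv H_pf'\) modulo \(p\). Hence \((A_p-H_p)a_n\equiv0\) for all \(n\geq1\). It remains to fix one \(n\geq1\) with \(a_n\neq0\).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
After a complex linear change of coordinates, we have \(U_a(t)=t^{w_a}+\cdots\) with distinct \(w_a\geq1\). Consider the two substitutions
\[
\Phi:\ u_a\mapsto\sum_{i=1}^gU_a(t_i),\qquad\qquad\Phi_0:\ u_a\mapsto\sum_{i=1}^gt_i^{w_a}.
\]
The power sums on the right are algebraically independent, since their Jacobian is a non-zero multiple of \(\det(t_i^{w_a-1})\).

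Give \(u_a\) the weight \(w_a\). If \(\phi_0\) is the part of lowest weight of a series \(\phi\neq0\), then both \(\Phi(\phi)\) and \(\Phi_0(\phi)\) have lowest homogeneous part \(\Phi_0(\phi_0)\neq0\). So \(\Phi\) and \(\Phi_0\) are injective, extend to quotients, and produce the same leading terms. This remains true for several sets of \(g\) variables, each with its own variables \(t_i\).

(1) Let \(f=c_\sigma\). The functions in (\ref{linear}) for this \(f\) involve \(3(l+m)\) sets of \(g\) variables, and we apply \(\Phi\) to all of these sets. Order all the resulting variables \(t_i\). For a set \(I\) of them, let \(\tau(I)\) be \(\tau_{|I|}\) evaluated at its elements in increasing order. Each function in (\ref{linear}) becomes
\[
\frac{\tau(I_1\cup I_2\cup I_3)\,\tau(I_1)\,\tau(I_2)\,\tau(I_3)}{\tau(I_1\cup I_2)\,\tau(I_2\cup I_3)\,\tau(I_3\cup I_1)}
\]
for three disjoint sets \(I_1,I_2,I_3\) of \(2g\) variables, because all the factors \(e\) and \(E\) cancel. This is a quotient of non-zero series over \(\OO\).

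Choose a subfamily \(f_1,\dots,f_n\) that is algebraically independent over \(\C\), and apply Proposition \ref{bound}(1) to the \(\Phi(f_i)\). At the given embedding of \(K\), the meromorphic functions \(\Phi_0(f_i)\) form a model. At the other embeddings the conjugates converge by hypothesis. Abhyankar's inequality for the valuation \(\nu\circ\Phi\) allows the value (\ref{d}) of \(d\).

We obtain (\ref{linear}) over \(\C\) with \(C=g'\). This statement does not depend on the linear coordinates. If \(\sigma\in K[[u]]\) in the original coordinates, it holds over \(K\) too, by linear disjointness. Lemma \ref{last} now shows that \(c_\sigma\) is an Abelian function.

(2) Let \(c_\sigma\) come from a group \(G'\) and a surjection \(\lambda':\C^{3g}\to\Lie G'\). The functions
\[
\partial_{u_i}\partial_{v_j}\partial_{w_k}\log c_\sigma=(\partial_i\partial_j\partial_k\log\sigma)(u+v+w)
\]
are rational on \(G'\). They are invariant under \(\exp\lambda'(V)\), where \(V\) is the subspace \(u+v+w=0\), and hence under its Zariski closure \(H\). So they are rational on \(G=G'/H\), and \(\lambda'\) induces a surjection \(\lambda:\C^g=\C^{3g}/V\to\Lie G\).

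Let \(\Lambda\) be the kernel of \(\exp_G\circ\lambda\). For \(\ell\in\Lambda\), the third logarithmic derivatives of \(\sigma(u+\ell)/\sigma(u)\) vanish, so this quotient has no zeros or poles. The divisor of \(\sigma\) therefore descends to \(G(\C)=\C^g/\Lambda\). Its support lies in the polar set of the rational functions above, so the divisor is algebraic.

(3) Let \(\theta\) be a classical theta function for this divisor. Then \(\sigma(u)=\theta(\lambda u)\exp q(u)\) with \(q\) entire. Put
\[
\chi=q(u+v+w)-q(u+v)-q(v+w)-q(w+u)+q(u)+q(v)+q(w).
\]
The function \(\exp\chi=c_\sigma/c_{\theta\circ\lambda}\) has order at most \(2\). By Hadamard's theorem, applied on generic lines, \(\chi\) is a polynomial of degree at most \(2\). Applying \(\partial_{u_i}\partial_{v_j}\partial_{w_k}\) to \(\chi\) shows that all third derivatives of \(q\) vanish.
\end{proof}

\end{document}
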